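# Sharp Compression Limits for Periodic Covariance Samplers, with Deterministic and Binary Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random vector made of $B$ blocks of length $N$ is compressed by applying one $M\times N$ matrix to every block. Its covariance matrix lies in a known $S$-dimensional subspace of Hermitian Toeplitz (HT) matrices. Romero, López-Valcarce and Leus stated that a continuously distributed sampler preserves the covariance if and only if $S\le M^2(2B-1)$. It is shown that this criterion holds for all subspaces exactly when $B=1$ or $M^2\ge N$. Otherwise, the largest dimension that can be guaranteed is $M^2$. Exact limits are obtained for every pattern of vanishing lags and for circulant matrices. Universal sampling is then shown to need neither density nor a continuous distribution. An explicit matrix with one nonzero entry per column comes within one row of the optimum, and a random binary matrix comes within six rows with high probability, uniformly in $N$ and $B$.

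## I. Preliminaries

A zero-mean random vector $\mathbf x\in\mathbb C^L$, with $L=NB$, is observed through

$$\mathbf y=(\mathbf I_B\otimes\mathbf\Phi)\,\mathbf x,\qquad \mathbf\Phi\in\mathbb C^{M\times N}.$$

Its covariance matrix $\mathbf\Sigma$ is a real linear combination of a known set $\mathcal S$ of $S$ linearly independent HT matrices. We seek the smallest $M$, or equivalently the largest compression ratio $\rho=N/M$, for which the covariance of $\mathbf y$ determines $\mathbf\Sigma$.

### A. Related Work and Contributions

This problem was formalized in [1] and surveyed in [2]. The covariance of $\mathbf y$ is Hermitian and block Toeplitz, so it is necessary that

$$S\le M^2(2B-1).\tag{1}$$

The central result on dense samplers, [1, Thm. 2], asserts that (1) is also sufficient, with probability one, when $\mathbf\Phi$ has a continuous distribution. Its proof takes the kernel of the compression map to be in general position with respect to any fixed subspace. This can fail, and so can the assertion. We therefore make no use of that theorem.

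Samplers that select entries of $\mathbf x$ lead to sparse rulers [1], [3], [4], whose sample complexity is studied in [5]. As universal samplers, they miss the limit (1) by a constant factor. The inequality $M^2\ge N$ appears in [6] as a requirement for least-squares reconstruction. Binary sketches of sparse covariances [7] and sub-Gaussian quadratic measurements [8] have guarantees up to constant or logarithmic factors. We know of no earlier deterministic or binary universal sampler proved to be within a bounded number of rows of (1).

The contributions are the following.

- We attach a *load* to every covariance subspace and prove that it suffices for $M^2$ to reach it. The condition is also necessary for every subspace defined by vanishing lags (Theorem 1).
- We find the best guarantee that depends on $S$ alone (Theorem 2), and the exact circulant and banded limits. The latter correct [1, Cors. 1 and 2].
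- We construct a deterministic universal sampler with $N$ nonzero entries and at most one row more than the optimum (Theorem 3).
- We extend the universal limit, up to an additive constant, to Bernoulli matrices (Theorem 4).

Several tools are borrowed. Passing to leading terms and isolating one term of lowest order are standard in Gröbner and tropical degenerations [9], [10]. The dimension count in Appendix B is of the kind used in phase retrieval [11]. The index ordering in Appendix C is the graceful labeling of a path [12]. Appendix D uses the familiar device of reducing a random integer matrix modulo a prime. For $B=1$, the problem is related to the maximal-rank questions in [13].

### B. Notation

The sets of *lags* and of *blocks* are $\mathcal L=\{1-L,\dots,L-1\}$ and $\mathcal B=\{1-B,\dots,B-1\}$. A Toeplitz matrix $\mathbf\Sigma$, Hermitian or not, with $(m,n)$ entry $\sigma_{m-n}$ is identified with the sequence $(\sigma_l)_{l\in\mathcal L}$. For $b\in\mathcal B$, the $N\times N$ matrix with entries $\sigma_{bN+m-n}$ is $\mathbf\Sigma[b]$. The columns of $\mathbf\Phi$ are $\boldsymbol\varphi_0,\dots,\boldsymbol\varphi_{N-1}$. Standard basis vectors are $\mathbf e_i$, and $\mathbf E_{i,j}=\mathbf e_i\mathbf e_j^T$. A distribution is *continuous* if it has a Lebesgue density on $\mathbb C^{M\times N}$.

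### C. Paper Structure

Sec. II defines the load, and Sec. III derives the general limits. Secs. IV and V treat universal and non-universal samplers. Sec. VI compares asymptotic ratios, and Secs. VII and VIII close the paper. The longer proofs are in the appendices.

## II. Theoretical Framework

The distinct blocks of the covariance of $\mathbf y$ are

$$\mathbf\Phi\mathbf\Sigma[b]\mathbf\Phi^H=\sum_{|k|<N}\sigma_{bN+k}\mathbf W_k,\qquad \mathbf W_k=\sum_{m-n=k}\boldsymbol\varphi_m\boldsymbol\varphi_n^H,\tag{2}$$

for $b\in\mathcal B$. Let $\phi$ be the linear map that sends a Toeplitz matrix to this list of blocks.

**Definition 1** ([1]). *The matrix $\mathbf\Phi$ is an $\mathcal S$-covariance sampler if $\phi$ is injective on $\operatorname{span}_{\mathbb R}\mathcal S$. It is universal if this holds for every $\mathcal S$.*

Hermitian matrices are independent over $\mathbb R$ exactly when they are independent over $\mathbb C$. Hence, as in [1], we may test injectivity on $\operatorname{span}_{\mathbb C}\mathcal S$. In particular, universality means injectivity on all complex Toeplitz matrices.

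**Lemma 1.** *If one $M\times N$ matrix is an $\mathcal S$-covariance sampler, then a continuously distributed $M\times N$ matrix is one almost surely.*

*Proof:* Some maximal minor of the matrix of $\phi$ on $\operatorname{span}_{\mathbb C}\mathcal S$ is a nonzero polynomial in the real and imaginary parts of $\mathbf\Phi$. Its zero set has measure zero. ∎

### A. Lag Subspaces

**Definition 2.** *For $\Lambda\subset\mathcal L$, the lag subspace $\mathcal V_\Lambda$ consists of the complex Toeplitz matrices with $\sigma_l=0$ for all $l\notin\Lambda$. The leading lag of a nonzero Toeplitz matrix is the largest $l$ with $\sigma_l\ne0$. The set of leading lags occurring in $\operatorname{span}_{\mathbb C}\mathcal S$ is $\Lambda(\mathcal S)$.*

By Gaussian elimination, $\operatorname{span}_{\mathbb C}\mathcal S$ has a basis $\{\sigma^{(\lambda)}\}_{\lambda\in\Lambda(\mathcal S)}$ in which $\sigma^{(\lambda)}$ has leading lag $\lambda$ and $\sigma^{(\lambda)}_\lambda=1$. Thus $|\Lambda(\mathcal S)|=S$. A frequency shift reduces the design for $\mathcal S$ to the design for a lag subspace.

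**Lemma 2.** *Suppose that $\phi$ is injective on $\mathcal V_{\Lambda(\mathcal S)}$. Then $\mathbf\Phi\operatorname{diag}(1,z,\dots,z^{N-1})$ is an $\mathcal S$-covariance sampler for all but finitely many $z$ with $|z|=1$.*

*Proof:* The shift multiplies $\mathbf W_k$ by $z^k$. Write the new compression map in the basis $\{\sigma^{(\lambda)}\}$. Multiply the rows belonging to block $b$ by $z^{bN}$, and column $\lambda$ by $z^{-\lambda}$. By (2), column $\lambda$ becomes the image under $\phi$ of $(z^{l-\lambda}\sigma_l^{(\lambda)})_l$. The resulting matrix is a polynomial in $1/z$ whose constant term is the matrix of $\phi$ on $\mathcal V_{\Lambda(\mathcal S)}$. Hence one of its maximal minors is a nonzero polynomial in $1/z$. ∎

### B. The Role of Periodicity

Say that block $b$ *sees* lag $l$ if $|l-bN|<N$. By (2), a compressed block depends only on the lags it sees. If $b,b+1\in\mathcal B$, the lags strictly between $bN$ and $(b+1)N$ are seen by these two blocks. We call this set of lags a *gap*. Every other lag is seen by exactly one block.

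For $a\le b$ in $\mathcal B$, let $\mathcal L_{a,b}$ be the set of lags seen by no block outside the run $\{a,\dots,b\}$. It is the integer interval from $aN$ to $bN$, except that it starts at $1-L$ if $a=1-B$ and ends at $L-1$ if $b=B-1$. Consequently,

$$|\mathcal L_{a,b}|\le N(b-a+1)\quad\text{unless }\{a,\dots,b\}=\mathcal B.\tag{3}$$

**Definition 3.** *The load of $\Lambda\subset\mathcal L$ is*

$$\mu(\Lambda)=\max_{a\le b}\frac{|\Lambda\cap\mathcal L_{a,b}|}{b-a+1}.\tag{4}$$

*An assignment is a map $\beta:\Lambda\to\mathcal B$ such that $\beta(l)$ sees $l$ for every $l\in\Lambda$.*

**Lemma 3.** *Let $P$ be a positive integer. Then $\mu(\Lambda)\le P$ if and only if some nondecreasing assignment gives at most $P$ lags to each block.*

*Proof:* Any assignment sends $\Lambda\cap\mathcal L_{a,b}$ into $\{a,\dots,b\}$, which proves the "if" part.

Conversely, take $X\subset\Lambda$ and split the blocks that see a lag of $X$ into maximal runs. Each lag of $X$ belongs to $\mathcal L_{a,b}$ for one of these runs, so $|X|$ is at most $P$ times the number of such blocks. Hall's marriage theorem, applied with $P$ copies of each block, gives an assignment. Rearranging its values within each gap makes it nondecreasing. ∎

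## III. Design of Covariance Samplers

An assignment charges each lag to one block, but most lags still enter the equations of two. Suitable column gains make this coupling harmless.

**Lemma 4.** *Suppose that $\mathbf\Phi$ depends on a parameter $t>0$ in such a way that*

$$\mathbf W_k=t^{c(k)}\big(\mathbf G_k+t\,\mathbf R_k(t)\big),\qquad |k|<N,\tag{5}$$

*where $\mathbf R_k$ is polynomial, $c(k)\in\mathbb Z$, and $c(k)-c(k-N)$ is strictly increasing on $1\le k\le N-1$. Let $\beta:\Lambda\to\mathcal B$ be a nondecreasing assignment. For each block $b$ that it uses, suppose that the matrix with columns $\operatorname{vec}\mathbf G_{l-bN}$, $l\in\beta^{-1}(b)$, has a minor $\gamma_b\neq0$ of order $|\beta^{-1}(b)|$. Then the matrix of $\phi$ on $\mathcal V_\Lambda$ has a minor of order $|\Lambda|$ equal to*

$$t^{e}\Big(\pm\prod_b\gamma_b+t\,f(t)\Big),$$

*where $e\in\mathbb Z$ and $f$ is a polynomial.*

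*Proof:* See Appendix A. ∎

With a Gaussian window as the gains, each block can take any $M^2$ of the lags it sees. This gives the next result.

**Lemma 5.** *If $\Lambda\subset\mathcal L$ and $\mu(\Lambda)\le M^2$, then $\phi$ is injective on $\mathcal V_\Lambda$ for some $\mathbf\Phi\in\mathbb C^{M\times N}$.*

*Proof:* See Appendix B. ∎

**Theorem 1.** *Let $\Lambda=\Lambda(\mathcal S)$.*

1. *If $M^2\ge\mu(\Lambda)$, a continuously distributed $\mathbf\Phi\in\mathbb C^{M\times N}$ is almost surely an $\mathcal S$-covariance sampler.*
2. *If $\operatorname{span}_{\mathbb C}\mathcal S=\mathcal V_\Lambda$ and $M^2<\mu(\Lambda)$, no $M\times N$ matrix is an $\mathcal S$-covariance sampler.*

*Proof:* Part 1 follows from Lemmas 5, 2 and 1, in that order. For part 2, choose $a,b$ attaining (4). The map $\phi$ sends $\mathcal V_{\Lambda\cap\mathcal L_{a,b}}$ into a space of dimension $M^2(b-a+1)<|\Lambda\cap\mathcal L_{a,b}|$. ∎

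We can now say exactly what the dimension of the subspace determines.

**Theorem 2.** *Let $1\le S\le 2L-1$, let $\mathbf\Phi\in\mathbb C^{M\times N}$ be continuously distributed, and put*

$$S^\star=\begin{cases}M^2(2B-1),& M^2\ge N,\\ M^2,& M^2<N.\end{cases}$$

1. *If $S\le S^\star$, then for every $\mathcal S$ of cardinality $S$, $\mathbf\Phi$ is almost surely an $\mathcal S$-covariance sampler.*
2. *If $S^\star<S\le M^2(2B-1)$, the same holds for Lebesgue-almost every $\mathcal S$. However, some set $\mathcal S$ of $S$ positive semidefinite matrices admits no $M\times N$ sampler.*
3. *If $S>M^2(2B-1)$, no $\mathcal S$ of cardinality $S$ admits an $M\times N$ sampler.*

*Proof:* By (3) and $|\Lambda(\mathcal S)|=S$,

$$\mu(\Lambda(\mathcal S))\le\max\Big\{\min\{S,N\},\ \frac{S}{2B-1}\Big\}.$$

The right side is at most $M^2$ when $S\le S^\star$, so Theorem 1 gives part 1. Part 3 is the count (1).

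In part 2 we must have $M^2<N$. Let $\mathcal S$ consist of the rank-one positive semidefinite matrices $\sigma_l=e^{\jmath\omega l}$ for $S$ distinct frequencies $\omega\in[0,2\pi)$, of which $M^2+1$ are multiples of $2\pi/N$. These matrices are independent by the Vandermonde determinant. On the span of those $M^2+1$ matrices, $\mathbf\Sigma[b]$ does not depend on $b$. Hence $\phi$ has rank at most $M^2$ there, whatever the sampler.

Finally, the set $\{bN+k: b\in\mathcal B,\ 0\le k<M^2\}$ has load at most $M^2$ by Lemma 3. By Lemma 5, some matrix gives $\phi$ rank $M^2(2B-1)$ on the Toeplitz matrices. These are spanned by HT matrices, so that matrix is a sampler for some $\mathcal S$ of cardinality $S$. The relevant minors are polynomials in the entries of $\mathcal S$, so it is a sampler for almost every $\mathcal S$. Lemma 1 completes the proof. ∎

## IV. Universal Covariance Samplers

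By (3), $\mu(\mathcal L)=(2NB-1)/(2B-1)$. Theorem 1 therefore confirms the value stated in [1, Thm. 5] for the least number of rows of a universal sampler:

$$M_\star=\left\lceil\sqrt{\frac{2NB-1}{2B-1}}\ \right\rceil .$$

This section approaches $M_\star$ with much more restricted matrices.

### A. Deterministic Samplers

Let $M\ge2$ and start from the complete graph on the $M$ row indices. Delete one edge if $M$ is odd, and $M/2-1$ disjoint edges if $M$ is even. The remaining graph is connected and has exactly two vertices of odd degree. It thus has an Euler trail $\alpha_0,\alpha_1,\dots,\alpha_R$ with $\alpha_0\ne\alpha_R$. Set

$$P=2R+2=\begin{cases}M^2-M,&M\text{ odd},\\ M^2-2M+4,&M\text{ even}.\end{cases}$$

Extend $\alpha$ to all integer indices by $\alpha_{-1-i}=\alpha_i$ and $\alpha_{i+P}=\alpha_i$, and define

$$\boldsymbol\varphi_n=t^{\,n(2n-2N+1)}\,\mathbf e_{\alpha_{2n-N}},\qquad n=0,\dots,N-1.\tag{6}$$

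Each input sample is thus scaled and added to a single output.

**Theorem 3.** *Let $t>1$ be rational. For the matrix (6), $\phi$ is injective on $\mathcal V_\Lambda$ for every interval $\Lambda\subset\mathcal L$ with $\mu(\Lambda)\le P$. In particular, (6) is universal if $P(2B-1)\ge2NB-1$, which holds whenever $M\ge M_\star+1$.*

*Proof:* See Appendix C. ∎

For $t=2$ all gains are powers of two. Taking $t$ near one makes them as close to unity as desired. As an example, let $N=60$ and $B\ge3$. Then $M=9$ gives $P=72$, so (6) is universal with 9 rows. Entry selection needs 14 [1, Table I].

### B. Binary Samplers

Lemma 1 says nothing about distributions on a finite alphabet. A counting argument modulo two takes its place.

**Theorem 4.** *There is an absolute constant $C$ such that the following holds for all $N$ and $B$. If $M\ge M_\star+6$ and the entries of $\mathbf\Phi$ are independent and uniform on $\{0,1\}$, then $\mathbf\Phi$ is universal with probability at least $1-C\,2^{-M/3}$. The same is true for the alphabet $\{-1,1\}$ if $M\ge M_\star+7$.*

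*Proof:* See Appendix D. ∎

For the alphabet $\{0,1\}$, the failure probability cannot decay faster than exponentially in $M$. With probability $2^{-M}$ the column $\boldsymbol\varphi_0$ vanishes, and lag $L-1$ is then lost.

## V. Non-Universal Covariance Samplers

By Lemma 1, each existence condition below is also the condition for a continuously distributed matrix to succeed almost surely.

### A. Circulant Covariance Subspace

**Corollary 1.** *The Hermitian circulant matrices admit an $M\times N$ sampler if and only if $M^2\ge N$.*

*Proof:* The leading lags are $0,\dots,L-1$. The assignment $l\mapsto\lfloor l/N\rfloor$ shows that their load is at most $N$, so Theorem 1 gives sufficiency. The $N$-periodic sequences form an $N$-dimensional space of circulant matrices whose blocks are all equal. On this space $\phi$ has rank at most $M^2$, which gives necessity. ∎

For instance, $N=6$, $B=2$ and $M=2$ satisfy (1) with $S=12$, yet no sampler exists.

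### B. $d$-banded Covariance Subspace

**Corollary 2.** *Let $0\le d\le L-1$ and $q=\lfloor d/N\rfloor$. The HT matrices with $\sigma_l=0$ for $|l|>d$ admit an $M\times N$ sampler if and only if*

$$M^2\ge\begin{cases}\max\Big\{\dfrac{2qN+1}{2q+1},\ \dfrac{2d+1}{2q+3}\Big\},&q\le B-2,\\[3mm] \dfrac{2d+1}{2B-1},&q=B-1.\end{cases}$$

*The design (6) needs at most one row more than the least such $M$.*

*Proof:* We evaluate (4) for $\Lambda=\{-d,\dots,d\}$. Blocks with $|b|>q+1$ see no lag of $\Lambda$ and can be dropped from a run. A run that misses $\{-q,\dots,q\}$ has ratio zero.

Any other run can be enlarged, one block at a time, until it contains $\{-q,\dots,q\}$. Each step adds at least $N$ lags, so by (3) the ratio does not decrease. If $q=B-1$, only the run $\mathcal B$ remains. Otherwise, the runs $\{-q,\dots,q\}$ and $\{-q-1,\dots,q+1\}$ give the two displayed fractions. The two runs between them give the mediant $(qN+d+1)/(2q+2)$, which is no larger than their maximum.

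The claims follow from Theorems 1 and 3, since $P\ge(M-1)^2$. ∎

## VI. Asymptotic Regime

The compression ratios behave as follows for large $N$.

- **Universal samplers.** Both designs of Sec. IV reach the optimal ratio $\rho\sim\sqrt{(2B-1)N/(2B)}$. Entry selection needs $M^2\ge2.434\,(N-1)$ for every $B$ [1], [3]. The asymptotic gain over it is a factor of at least $1.10$ for $B=1$, and at least $1.56$ as $B\to\infty$.
- **Circulant subspace.** The optimal ratio is $\rho\sim\sqrt N$ for every $B$. Condition (1) would predict $\sqrt{(2-1/B)N}$.
- **Banded subspaces.** If $d\ge N$, then $\rho\le\sqrt{3N/2}$ however large $B$ is. Condition (1) would predict $\rho=N$ once $B>d$.

## VII. Discussion

When $B>1$ and $M^2<N$, the load condition is sufficient for all subspaces but not necessary for all of them, as part 2 of Theorem 2 shows. A description of all the exceptional subspaces in that regime remains open.

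The results concern identifiability, and no bound on noise amplification is claimed. The constants in Theorem 4 have not been optimized, and its bound is informative only for large $M$.

## VIII. Conclusions

Periodic compression is limited by how the unknown lags are distributed among the blocks. Their number alone decides the matter for all subspaces exactly when $B=1$ or $M^2\ge N$. For lag subspaces, the load gives the exact limit in every regime. The universal limit is met within one row by an explicit matrix with a single nonzero entry per column, and within a bounded number of rows by random binary matrices.

## Appendix A: Proof of Lemma 4

Let $n_b=|\beta^{-1}(b)|$. From the equations of block $b$, keep the $n_b$ rows that define $\gamma_b$. This gives a square matrix with columns indexed by $\Lambda$. Expand its determinant by Laplace's rule along these groups of rows.

A term can be nonzero only if it corresponds to an assignment $\beta'$ giving $n_b$ lags to each block $b$. By (5), that term is $t^{e(\beta')}$ times a polynomial, where

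$$e(\beta')=\sum_{l\in\Lambda}c\big(l-\beta'(l)N\big).$$

For $\beta'=\beta$, this polynomial has constant term $\pm\prod_b\gamma_b$. It remains to show that $\beta$ is the unique minimizer of $e$.

Consider the gap between blocks $b$ and $b+1$. Every assignment sends the lags $l\le bN$ to blocks at most $b$, and the lags $l\ge(b+1)N$ to blocks at least $b+1$. The number of lags of the gap sent to $b$ is therefore

$$\sum_{a\le b}n_a-|\{l\in\Lambda:l\le bN\}|,$$

which does not depend on $\beta'$. Sending lag $bN+k$ to $b$ instead of $b+1$ adds $c(k)-c(k-N)$ to $e$, and this amount increases strictly with $k$. Hence the unique minimizer sends the smallest lags of each gap to the lower block. This is the nondecreasing assignment $\beta$. ∎

## Appendix B: Proof of Lemma 5

We first prove an independence statement. For vectors $\mathbf p_i,\mathbf q_i\in\mathbb C^M$, $i\ge0$, put

$$\mathbf F_{2i}=\mathbf p_i\mathbf q_i^T,\qquad \mathbf F_{2i+1}=\mathbf p_i\mathbf q_{i+1}^T+\mathbf p_{i+1}\mathbf q_i^T.$$

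Here *generic* means outside a proper algebraic subset.

**Lemma 6.** *Let $\mathcal I$ be a set of at most $M^2$ nonnegative integers. For generic vectors, the matrices $\mathbf F_\nu$, $\nu\in\mathcal I$, are linearly independent.*

*Proof:* It suffices to find one good choice of vectors. By enlarging $\mathcal I$, we may assume that $|\mathcal I|=M^2$.

We may also keep just one of the two terms of each $\mathbf F_{2i+1}$, chosen at will. Indeed, replace $\mathbf p_i$ by $\tau^{g_i}\mathbf p_i$, where $g_{i+1}-g_i$ equals $1$ to keep the first term and $-1$ to keep the second. After rescaling, each $\mathbf F_\nu$ tends to its retained term as $\tau\to0$. Independence of the limits implies independence for small $\tau\neq0$.

Suppose first that $M=2$ and that $\mathcal I$ is a union of two disjoint pairs of consecutive integers. Let $2i\ne2i'$ be their even members. In the odd member of the first pair keep the term containing $\mathbf q_i$, and in that of the second keep the term containing $\mathbf q_{i'}$. Generically, the four matrices span $\mathbb C^2\mathbf q_i^T+\mathbb C^2\mathbf q_{i'}^T=\mathbb C^{2\times2}$.

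In all other cases keep the terms $\mathbf p_{i+1}\mathbf q_i^T$. The matrices then correspond to $M^2$ selected edges of a finite path with vertices $\mathbf p_0,\mathbf q_0,\mathbf p_1,\mathbf q_1,\dots$. Let $D$ be the total number of coordinates of these vertices. The matrices are dependent exactly when some $\mathbf C\ne\mathbf 0$ satisfies

$$\mathbf p^T\mathbf C\mathbf q=0\quad\text{for every selected edge }\{\mathbf p,\mathbf q\}.\tag{7}$$

We show that generic vertices admit no such $\mathbf C$.

*Rank one.* Let $\mathbf C=\mathbf v\mathbf w^T$. Generically, any $M$ of the $\mathbf p_i$ are independent, so $\mathbf p_i^T\mathbf v=0$ for at most $M-1$ indices. Likewise, $\mathbf w^T\mathbf q_i=0$ for at most $M-1$ indices. By (7), these vertices touch all the selected edges, whence $M^2\le4(M-1)$. This forces $M=2$, with two vertices touching two disjoint pairs of edges. That case was treated above.

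*Rank at least two.* Fix such a $\mathbf C$. Call a vertex *null* if $\mathbf p_i^T\mathbf C=\mathbf 0$ or $\mathbf C\mathbf q_i=\mathbf 0$, according to its type. Consider the solutions of (7) whose set of null vertices is a given set $Z$, and choose the vertices in path order.

Each null vertex lies in a subspace of codimension at least two. At least $M^2-2|Z|$ selected edges join two non-null vertices. Each of these edges confines its later endpoint to a hyperplane, and different edges have different later endpoints. Hence, for every $Z$, these solutions form a set of dimension at most

$$D-2|Z|-(M^2-2|Z|)=D-M^2.$$

Up to scale, $\mathbf C$ ranges over a set of dimension at most $M^2-1$. The vertex configurations that admit some $\mathbf C$ of rank at least two therefore form a constructible set of dimension at most $D-1$. A generic configuration avoids it. ∎

To prove Lemma 5, take $\boldsymbol\varphi_n=t^{2n(n-N+1)}\mathbf u_n$ with $\mathbf u_n\in\mathbb C^M$. For $m-n=k$, the exponent of $t$ in $\boldsymbol\varphi_m\boldsymbol\varphi_n^H$ is

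$$k^2+(m+n-N+1)^2-(N-1)^2.$$

Let $\delta_k\in\{0,1\}$ be the parity of $k+N-1$. The exponent is smallest when $|m+n-N+1|=\delta_k$. Setting $\mathbf p_i=\mathbf u_i$ and $\mathbf q_i=\overline{\mathbf u_{N-1-i}}$, we obtain (5) with

$$c(k)=k^2+\delta_k-(N-1)^2,\qquad \mathbf G_k=\mathbf F_{k+N-1}.$$

Consecutive values of $c(k)-c(k-N)=2kN-N^2+\delta_k-\delta_{k-N}$ increase by at least $2N-2$. The monotonicity required by Lemma 4 therefore holds, and it is vacuous if $N\le2$.

A nonzero polynomial in the $\mathbf p_i$ and $\mathbf q_i$ remains nonzero as a polynomial in $\operatorname{Re}\mathbf u_n$ and $\operatorname{Im}\mathbf u_n$, because the substitution is an invertible linear change of variables over $\mathbb C$. By Lemma 6, we can thus choose the $\mathbf u_n$ so that every collection of at most $M^2$ of the $\mathbf G_k$ is independent.

Lemma 3 supplies a nondecreasing assignment with at most $M^2$ lags per block. By Lemma 4, $\phi$ is injective on $\mathcal V_\Lambda$ for all small $t>0$. ∎

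## Appendix C: Proof of Theorem 3

For $m-n=k$ and $m+n=s$, the exponent of $t$ in $\boldsymbol\varphi_m\boldsymbol\varphi_n^H$ is

$$k^2+(s-N)(s-N+1)-N(N-1).$$

For fixed $k$, it is minimized only by the value $s\in\{N-1,N\}$ with the parity of $k$. The corresponding $m,n$ lie in $\{0,\dots,N-1\}$. The pair $(2m-N,2n-N)$ equals $(k,-k)$ if $s=N$, and $(k-1,-k-1)$ if $s=N-1$. Since $\alpha_{-1-i}=\alpha_i$, (5) holds with $c(k)=k^2-N(N-1)$ and

$$\mathbf G_k=\begin{cases}\mathbf E_{\alpha_k,\alpha_{k-1}},&k\equiv N\pmod 2,\\ \mathbf E_{\alpha_{k-1},\alpha_k},&\text{otherwise}.\end{cases}$$

The polynomials $\mathbf R_k$ have integer coefficients, and $c(k)-c(k-N)=2kN-N^2$ increases strictly.

The formula for $\mathbf G_k$ makes sense for all $k\in\mathbb Z$. It has period $P$, because $P$ is even, and it satisfies $\mathbf G_{-k}=\mathbf G_k^T$. For $1\le k\le R$, the matrices $\mathbf G_{\pm k}$ are the two orientations of the $k$-th edge of the trail. Moreover, $\mathbf G_0=\mathbf E_{\alpha_0,\alpha_0}$ and $\mathbf G_{R+1}=\mathbf E_{\alpha_R,\alpha_R}$. The trail repeats no edge and has distinct ends, so $\mathbf G_{-R},\dots,\mathbf G_{R+1}$ are distinct. Hence any $P$ consecutive $\mathbf G_k$ are distinct standard basis matrices.

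Take the assignment given by Lemma 3. Since $\Lambda$ is an interval, each block receives at most $P$ consecutive lags. Lemma 4 then applies with every $\gamma_b=\pm1$. It yields a minor $t^e(\pm1+tf(t))$, where $f$ has integer coefficients. Every rational root of $\pm1+tf(t)$ is the reciprocal of an integer, so the minor is nonzero for rational $t>1$.

The statement on universality follows by taking $\Lambda=\mathcal L$ and noting that $P\ge(M-1)^2$. ∎

## Appendix D: Proof of Theorem 4

We use one published result. For $r\le N-1$, there are exactly $4^r$ Hankel matrices of order $N$ and rank at most $r$ over $\mathbb F_2$ ([14]; see [15, Sec. 1] for this form). Reversing the rows gives the same count for Toeplitz matrices. As there are only $2^{2N-1}$ of these in all, $4^r$ is an upper bound for every $r$.

**Lemma 7.** *Let $\mathbf\Phi$ be uniform on $\mathbb F_2^{M\times N}$. Let $\mathcal Y\subset\mathbb F_2^{N\times N}$ be a subspace of dimension $j\ge1$ whose nonzero members have rank at least $r$, and put $\epsilon=\sqrt{(2^j-1)2^{-r}}$. Then*

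$$\Pr\{\mathbf\Phi\mathbf T\mathbf\Phi^T=\mathbf 0\ \ \forall\,\mathbf T\in\mathcal Y\}\le\sum_{i=0}^M\binom Mi2^{-j\binom i2}\epsilon^{M-i}.\tag{8}$$

*Proof:* Reveal the rows $\mathbf u_1^T,\dots,\mathbf u_M^T$ in order. Let $\mathcal H_a=\sum_{a'<a}\mathcal Y\mathbf u_{a'}$ and $h_a=\dim\mathcal H_a$. The event in (8) requires $\mathbf u_a\perp\mathcal H_a$ for each $a$. Given the earlier rows, this has probability $2^{-h_a}$.

Call row $a$ *defective* if $\mathbf T\mathbf u_a\in\mathcal H_a$ for some nonzero $\mathbf T\in\mathcal Y$. Each such $\mathbf T\mathbf u_a$ is uniform on a space of dimension at least $r$. Hence the conditional probability of being defective is at most $(2^j-1)2^{h_a-r}$. The conditional probability of being both orthogonal and defective is at most the geometric mean of the two bounds, which is $\epsilon$.

A nondefective row raises the dimension of $\mathcal H_a$ by $j$. Prescribe the set of nondefective rows, and let $i$ be its size. Given earlier rows that follow this prescription, the $\nu$-th row of the set is orthogonal with probability at most $2^{-j(\nu-1)}$. Multiplying over all rows gives $2^{-j\binom i2}\epsilon^{M-i}$. Summing over the prescribed sets gives (8). ∎

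We now prove the theorem for any random *integer* matrix with $M\ge M_\star+6$ rows whose reduction modulo two is uniform. By enlarging $C$, we may assume that $M$ exceeds any given absolute constant. All implied constants below are absolute.

*Step 1: reducing the number of blocks.* Let $B'\le B$. Any $B'$ consecutive block rows and $B'$ consecutive block columns of a Toeplitz matrix form a Toeplitz matrix, and these submatrices cover all entries. Hence universality for $B'$ blocks implies universality for $B$ blocks.

Take the largest $B'\le B$ for which $J=2B'-1\le M/9$. If $B'=B$, then

$$N(1+1/J)\le M_\star^2+1\le(M-6)^2+1.$$

Otherwise $J>(M-18)/9$. Since $N\le M_\star^2\le(M-6)^2$, we then have

$$N(1+1/J)\le(M-6)^2\Big(1+\frac9{M-18}\Big)=M^2-3M+O(1).$$

In both cases $N(1+1/J)\le M^2-2M$, that is,

$$\binom M2\ge\frac{N(J+1)}{2J}+\frac M2.\tag{9}$$

From now on we work with $B'$ blocks, so that $|\mathcal B|=J$.

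*Step 2: reduction modulo two.* The matrix of $\phi$ has integer entries. If it lacks full column rank over $\mathbb C$, it also does over $\mathbb F_2$. There is then a nonzero Toeplitz $\mathbf\Sigma$ over $\mathbb F_2$ with

$$\mathbf\Phi\mathbf\Sigma[b]\mathbf\Phi^T=\mathbf 0\quad\text{for all }b\in\mathcal B.\tag{10}$$

Its transpose also satisfies (10). Thus $\mathbf\Sigma$ or $\mathbf\Sigma+\mathbf\Sigma^T$ is a nonzero *symmetric* solution. It suffices to bound the probability that such a solution exists.

*Step 3: matrices of low rank.* Let $r_0=2M^2/9$. Let $\mathcal E$ be the event that $\mathbf\Phi\mathbf T\mathbf\Phi^T=\mathbf 0$ for some nonzero $N\times N$ Toeplitz matrix $\mathbf T$ over $\mathbb F_2$ of rank at most $r_0$. Lemma 7 with $j=1$ gives

$$\Pr\{\mathcal E\}\le\sum_{i=0}^M\binom Mi2^{-\binom i2}\sum_{1\le r\le r_0}4^r\,2^{-(M-i)r/2}.$$

For $i\le M-6$, the inner sum is at most $8\cdot2^{-(M-i)/2}$. These terms total at most

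$$8\cdot2^{-M/2}\sum_{i\ge0}(2M)^i\,2^{-i^2/2}=2^{-M/2+O(\log^2M)}.$$

The remaining six terms total at most

$$6M^5r_0\,4^{r_0}\,2^{-\binom{M-5}2}=2^{-M^2/18+O(M)}.$$

Hence $\Pr\{\mathcal E\}=O(2^{-M/3})$.

*Step 4: the probability of one solution.* Outside $\mathcal E$, the blocks of any solution of (10) span a space whose nonzero members all have rank above $r_0$. Fix a nonzero symmetric $\mathbf\Sigma$ with this property, and let $j\le J$ be the dimension of that space. In Lemma 7,

$$\epsilon\,2^{j(M-1)}\le2^{\,j(M-1/2)-M^2/9}\le2^{-M/18}.$$

Also, $\binom i2\ge\binom M2-(M-i)(M-1)$. So $\mathbf\Sigma$ satisfies (10) with probability at most

$$2^{-j\binom M2}\big(1+2^{-M/18}\big)^M\le2\cdot2^{-j\binom M2}.\tag{11}$$

*Step 5: counting.* There are $2^{N(J+1)/2}$ symmetric Toeplitz matrices in all. By (9) and (11), those with $j=J$ contribute at most $2\cdot2^{-JM/2}$.

Now let $1\le j<J$. Since row rank equals column rank, the vectors $(\sigma_{bN+k})_{b\in\mathcal B}$, $|k|<N$, span a $j$-dimensional space $\mathcal F\subset\mathbb F_2^J$. There are at most $2^{jJ}$ choices of $\mathcal F$. Fix one.

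The entries $\sigma_l$ with $l\equiv0\pmod N$ form a vector of $\mathcal F$. For $1\le k<N$, the entries with $l\equiv k\pmod N$ form a vector of length $J+1$ in

$$(\mathcal F\times\mathbb F_2)\cap(\mathbb F_2\times\mathcal F).$$

These two $(j+1)$-dimensional spaces are different. To see this, take a nonzero $\mathbf f\in\mathcal F^\perp$ whose first nonzero entry occurs as early as possible. Then $(\mathbf f,0)$ annihilates the first space. It does not annihilate the second, since it is not of the form $(0,\mathbf f')$ with $\mathbf f'\in\mathcal F^\perp$.

Each residue class can therefore be filled in at most $2^j$ ways. A symmetric $\mathbf\Sigma$ is determined by the classes $0,\dots,\lfloor N/2\rfloor$. Hence at most $2^{j(J+1+N/2)}$ symmetric matrices have this value of $j$. By (9) and (11), they contribute at most

$$2\cdot2^{\,j(J+1-M/2)}\le2\cdot2^{-j(7M/18-1)}.$$

Summing over $j$ and adding $\Pr\{\mathcal E\}$ bounds the failure probability by $O(2^{-M/3})$. This settles the alphabet $\{0,1\}$.

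For the alphabet $\{-1,1\}$, subtract the last row from each of the others and divide by two. The result is an integer matrix with $M-1\ge M_\star+6$ rows, and its reduction modulo two is uniform. Its rows are linear combinations of those of $\mathbf\Phi$, so its universality implies that of $\mathbf\Phi$. ∎

## References

[1] D. Romero, R. López-Valcarce, and G. Leus, "Compression limits for random vectors with linearly parameterized second-order statistics," *IEEE Trans. Inf. Theory*, 2015; arXiv:1311.0737.

[2] D. Romero, D. D. Ariananda, Z. Tian, and G. Leus, "Compressive covariance sensing: Structure-based compressive sensing beyond sparsity," *IEEE Signal Process. Mag.*, pp. 78–93, 2016.

[3] J. Leech, "On the representation of $1,2,\dots,n$ by differences," *J. London Math. Soc.*, 1956.

[4] B. Wichmann, "A note on restricted difference bases," *J. London Math. Soc.*, 1963.

[5] Y. C. Eldar, J. Li, C. Musco, and C. Musco, "Sample efficient Toeplitz covariance estimation," arXiv:1905.05643.

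[6] D. D. Ariananda and G. Leus, "Compressive wideband power spectrum estimation," *IEEE Trans. Signal Process.*, 2012.

[7] G. Dasarathy, P. Shah, B. N. Bhaskar, and R. Nowak, "Sketching sparse matrices," arXiv:1303.6544.

[8] Y. Chen, Y. Chi, and A. Goldsmith, "Exact and stable covariance estimation from quadratic sampling via convex programming," arXiv:1310.0807.

[9] B. Sturmfels, *Gröbner Bases and Convex Polytopes*. Amer. Math. Soc., 1996.

[10] D. Jensen and S. Payne, "Tropical independence II: The maximal rank conjecture for quadrics," *Algebra Number Theory*, 2016.

[11] A. Conca, D. Edidin, M. Hering, and C. Vinzant, "An algebraic characterization of injectivity in phase retrieval," *Appl. Comput. Harmon. Anal.*, 2015.

[12] A. Rosa, "On certain valuations of the vertices of a graph," in *Theory of Graphs (Rome, 1966)*, 1967.

[13] E. Ballico, "On the multigraded Hilbert function of lines and rational curves in multiprojective spaces," University of Trento repository, handle 11572/371967.

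[14] D. E. Daykin, "Distribution of bordered persymmetric matrices in a finite field," *J. Reine Angew. Math.*, 1960.

[15] O. D. Dwivedi and D. Grinberg, "On the rank of Hankel matrices over finite fields," arXiv:2109.05415.
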